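\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SC}{\textsc{Spanning Circuit}}
\newcommand{\CC}{\textsc{Constrained Circuit}}
\newcommand{\MC}{\textsc{Modular Circuit}}
\newcommand{\prob}[3]{\begin{center}\begin{minipage}{.9\linewidth}
#1\\ \textbf{Input}: #2\\ \textbf{Question}: #3\end{minipage}\end{center}}

\title{On the Complexity of Constrained Circuits in Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circuit of a matroid is a minimal dependent set. \SC{} asks for a circuit that contains $t$ prescribed elements. The problem is easy for $t\le 2$ and NP-hard when $t$ is part of the input. We settle the case of fixed $t\ge 3$ for general matroids. Already for $t=3$, every randomized algorithm needs $\Omega(2^{n/2})$ oracle queries on $n$-element matroids, and the problem is NP-complete on a class of matroids with a polynomial-time independence test. As $t$ grows, the base of the lower bound tends to~$2$. In contrast, binary matroids allow much more general side conditions: a circuit that satisfies a given polynomial equation of degree $k$ over $\F_2$ can be found in randomized $n^{k+\Oh(1)}$ time. Hence, circuits of binary matroids and bonds of graphs with a prescribed size modulo a fixed power of two can be found in randomized polynomial time. We show that this is unlikely to extend to moduli with two distinct odd prime factors.
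\end{abstract}

\section{Introduction}

The circuits of a matroid generalize the cycles of a graph, its minimal edge cuts (bonds), and the minimal codewords of a linear code. Finding some circuit is easy: one removes elements from a dependent set for as long as it stays dependent. This stops working once the circuit has to meet a side condition, because a removal may destroy the condition.

The most basic side condition is that the circuit contains a given set of $t$ \emph{terminals}. The resulting problem is known as \SC. For $t=1$ it asks whether the terminal is not a coloop, and for $t=2$ it asks whether both terminals lie in the same connected component. Both tests take polynomially many independence queries~\cite{Oxley}. When $t$ is unbounded, the problem is NP-hard even for graphs. Khachiyan et al.~\cite{KBEGM} list the circuits through one terminal in incremental polynomial time and raise the corresponding problem for a fixed number of terminals. To the best of our knowledge, even the complexity of finding one such circuit in a general matroid has remained open for every fixed $t\ge 3$.

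A second classical side condition prescribes the size of the circuit modulo some number~$m$. We study both conditions.

\paragraph{Related Work.}
Seymour~\cite{Sey86} characterized the triples of a binary matroid that lie in a common circuit. Gaven\v{c}iak et al.~\cite{GKO} asked about larger numbers of terminals, and Fomin et al.~\cite{FGLS} proved that \SC{} is fixed-parameter tractable for~$t$ on regular matroids. For cycles in graphs, there is a randomized $2^t n^{\Oh(1)}$-time algorithm~\cite{BHT}. Geelen et al.~\cite{GGW} have announced a structure theory for matroids over finite fields that includes polynomial-time minor testing.

Paths and cycles with modularity constraints were studied by Arkin et al.~\cite{APY}. For undirected graphs, Liu and Yoo~\cite{LY} handle every fixed modulus by means of graph minor theory. We are not aware of a corresponding algorithm for binary matroids, even for $m=4$.

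Hiding a relaxed circuit-hyperplane is a standard source of oracle lower bounds~\cite{JK,SW}. In particular, Seymour~\cite{Sey81} used binary spikes in this way to show that an oracle algorithm cannot efficiently recognize binary matroids. Our construction for three terminals is a variant of these spikes.

\paragraph{Our Results.}
We show that \SC{} with three terminals requires $\Omega(2^{n/2})$ independence queries, even for randomized algorithms. Thus, the polynomial-time cases are exactly $t\le 2$, and the enumeration problem has no output-polynomial algorithm for any fixed $t\ge3$. The hardness does not depend on the oracle model: the problem is NP-complete on an explicit class of matroids. For $t=q+1$, where $q$ is a prime power, we obtain a lower bound of $(2-2/q)^n/n^{\Oh(1)}$ queries. Consequently, no base smaller than~$2$ works for all fixed~$t$.

We then turn to binary matroids that are given by a matrix. Here, we allow any side condition of the form $f(C)=1$, where $f$ is a polynomial of degree~$k$ over $\F_2$ in the characteristic vector of the circuit~$C$. Terminals correspond to a single monomial, whereas a condition on the size of~$C$ involves all elements at once. We give a randomized $n^{k+\Oh(1)}$-time algorithm. We also compute $\Oh(n^k)$ circuits that contain a solution for every satisfiable condition of degree~$k$. As in the work of Koutis~\cite{Koutis} and Williams~\cite{Williams}, we use a group algebra of characteristic two in which repeated factors vanish. The main step is an identity that expresses a sum over all bases through the solution of a small system of nonlinear equations.

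Finally, we consider the size of a circuit modulo a fixed number~$m$. If $m$ is a power of two, then we obtain a randomized polynomial-time algorithm. If $m$ has two distinct odd prime factors, then such an algorithm would solve \textsc{3-SAT} with $c$ clauses in $2^{\Oh(\sqrt{c}\log c)}$ time. We do not resolve the moduli with exactly one odd prime factor.

\section{Preliminaries}

\paragraph{Notation.}
We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$, and we identify a set with its characteristic vector. For a family $(x_e)$ of ring elements, we let $x^X:=\prod_{e\in X}x_e$.

\paragraph{Matroids.}
We follow the terminology of Oxley~\cite{Oxley}. Throughout, $M$ is a matroid with ground set $E$, and $n:=|E|$. A \emph{hyperplane} is a flat whose rank is one less than the rank of~$M$. For a subspace $K\subseteq\F_q^E$, we let $M(K)$ be the column matroid of a matrix with kernel~$K$. Its rank is $n-\dim K$, and its circuits are the minimal nonempty supports of vectors in~$K$. An element $e\notin X$ is spanned by $X$ if and only if some vector in $K$ is nonzero on~$e$ and has its support in $X+e$. A matroid is \emph{binary} if it is the column matroid of a matrix over~$\F_2$. In that case, the columns of each circuit sum to zero.

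A \emph{circuit-hyperplane} is a set that is both a circuit and a hyperplane. We use the following operation, which is called \emph{relaxation}.

\begin{proposition}[{\cite[Section~1.5]{Oxley}}]\label{prop:relax}
Let $H$ be a circuit-hyperplane of $M$. Adding $H$ to the independent sets of $M$ gives a matroid $M_H$ of the same rank. For every $e\notin H$, the set $H+e$ is a circuit of $M_H$.
\end{proposition}

The rank functions of $M$ and $M_H$ differ only on~$H$. Since all circuit-hyperplanes of $M$ have the same size, every other circuit-hyperplane of $M$ is also a circuit-hyperplane of~$M_H$.

\paragraph{Problem Definitions.}
We consider three problems. In the last one, the modulus $m$ is fixed.

\prob{\SC}{A matroid $M$ and a set $T\subseteq E$ of $t$ terminals.}{Is there a circuit $C$ with $T\subseteq C$?}

\prob{\CC}{A binary matroid $M$ and a multilinear polynomial $f\in\F_2[z_e : e\in E]$ of degree at most $k$.}{Is there a circuit $C$ with $f(C)=1$?}

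\prob{\MC}{A binary matroid $M$, a set $T\subseteq E$, weights $w_e\in\mathbb{Z}_m$ for $e\in E$, and a residue $\rho\in\mathbb{Z}_m$.}{Is there a circuit $C$ with $T\subseteq C$ and $\sum_{e\in C}w_e=\rho$?}

\paragraph{Input Representation and Randomization.}
A general matroid is accessed through an oracle that reports whether a set is independent. A binary matroid is given by a matrix over $\F_2$, and a polynomial is given by the list of its monomials. A randomized algorithm has to be correct with probability at least $2/3$ on every input. Our algorithms never accept a no-instance.

\section{A Fixed Number of Terminals}\label{sec:terminals}

In this section, we prove the lower bounds for \SC. Each of them starts from a no-instance that has many relaxations which are yes-instances.

\begin{lemma}\label{lem:hide}
Let $(M,T)$ be a no-instance of \SC, and let $\Hy$ be a family of circuit-hyperplanes of $M$ with $|T\setminus H|=1$ for all $H\in\Hy$. Then, every randomized algorithm for \SC{} makes at least $|\Hy|/3$ queries on $(M,T)$ in expectation.
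\end{lemma}

\begin{proof}
Let $H\in\Hy$. By Proposition~\ref{prop:relax}, the set $H\cup T$ is a circuit of $M_H$, so $(M_H,T)$ is a yes-instance. Run the algorithm on $(M,T)$ and on $(M_H,T)$ with the same random bits. The two runs are identical unless the run on $(M,T)$ queries~$H$. Since the acceptance probabilities differ by at least $1/3$, this happens with probability at least $1/3$. Summing over all $H\in\Hy$ gives the bound.
\end{proof}

\subsection{Three Terminals}

\begin{theorem}\label{thm:three}
For every odd $n\ge5$, every randomized algorithm for \SC{} with $t=3$ makes at least $2^{(n-5)/2}/3$ queries in expectation on some $n$-element matroid.
\end{theorem}

\begin{proof}
Let $n=2\ell+3$, and consider a vector space over $\F_2$ with basis $u_1,\dots,u_\ell,v,v'$. We define a binary matroid $M_\ell$. For $i\in\{1,\dots,\ell\}$ and $b\in\{0,1\}$, it has an element $e_{i,b}$ with vector $u_i+bv$. Moreover, it has the terminals $t_1$, $t_2$, and $t_3$ with the vectors
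\[
v',\qquad v'+u_1+\dots+u_\ell,\qquad\text{and}\qquad v'+v,
\]
respectively. The rank of $M_\ell$ is $\ell+2$.

Only the three terminals have a nonzero $v'$-coordinate. Hence, the vectors of a set that contains $T=\{t_1,t_2,t_3\}$ do not sum to zero, and $(M_\ell,T)$ is a no-instance.

For each $y\in\F_2^\ell$ with $y_1+\dots+y_\ell=0$, we set
\[
H_y:=\{e_{1,y_1},\dots,e_{\ell,y_\ell},t_1,t_2\}.
\]
The set $H_y-t_2$ is independent, and the vectors of $H_y$ sum to zero. Thus, $H_y$ is a circuit of rank $\ell+1$. Let $\varphi$ be the linear form with $\varphi(u_i)=y_i$, $\varphi(v)=1$, and $\varphi(v')=0$. Its value is $y_i+b$ on $e_{i,b}$, zero on $t_1$ and $t_2$, and one on~$t_3$. Therefore, $H_y$ is exactly the set of elements on which $\varphi$ vanishes, and so it is a hyperplane. Since $T\setminus H_y=\{t_3\}$, Lemma~\ref{lem:hide} applies to these $2^{\ell-1}$ sets.
\end{proof}

The bound carries over to every fixed $t>3$, up to a constant factor. Indeed, replacing a terminal by two terminals in series preserves the answer and increases both $t$ and $n$ by one. A query to the new matroid can be answered with one query to the old matroid.

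We next remove the oracle from the statement.

\begin{theorem}\label{thm:np}
There is a class of matroids, given by descriptions from which independence can be tested in polynomial time, on which \SC{} with $t=3$ is NP-complete.
\end{theorem}

\begin{proof}
Let $\psi$ be a CNF formula with $\ell-1$ variables. We obtain $M_\psi$ from $M_\ell$ by relaxing, one after the other, all sets $H_y$ for which $(y_1,\dots,y_{\ell-1})$ satisfies~$\psi$. This is possible by the remark after Proposition~\ref{prop:relax}. The formula $\psi$ is the description of~$M_\psi$. A set is independent in $M_\psi$ if and only if it is independent in $M_\ell$ or it is one of the relaxed sets. Both conditions can be tested in polynomial time. In particular, the problem is in NP. We show that $\psi$ is satisfiable if and only if $(M_\psi,T)$ is a yes-instance.

$(\Rightarrow)$ Each satisfying assignment extends to a vector $y$ with coordinate sum zero, so at least one set is relaxed. If $H_y$ is the last one, then $H_y+t_3$ is a circuit of $M_\psi$ that contains~$T$.

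$(\Leftarrow)$ If $\psi$ is unsatisfiable, then $M_\psi=M_\ell$, and we have a no-instance.
\end{proof}

An enumeration algorithm is \emph{output-polynomial} if its running time is polynomial in the input size and the number of solutions.

\begin{corollary}
For every fixed $t\ge3$, no output-polynomial oracle algorithm lists the circuits through $t$ given elements of a matroid. Unless $\mathrm{P}=\mathrm{NP}$, the same holds for deterministic algorithms on matroids with a polynomial-time independence test.
\end{corollary}

\begin{proof}
Run such an algorithm for the polynomial number of steps that it may use when there is no solution. The instance is a no-instance if and only if the algorithm stops within this time without output. The claim now follows from Theorems~\ref{thm:three} and~\ref{thm:np}.
\end{proof}

\subsection{Approaching the Brute-Force Bound}

\SC{} can be solved with $2^n$ queries. We now show that the base cannot be improved by an amount that is independent of~$t$. The no-instances rely on the fact that $\F_q^2$ is a union of $q+1$ lines through the origin.

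\begin{theorem}\label{thm:q}
Let $q$ be a prime power, let $\ell\ge1$, and let $n=2\ell+q+1$. Every randomized algorithm for \SC{} with $t=q+1$ makes at least
\[
\frac{(2-2/q)^{2\ell}}{12q(2\ell+1)}
\]
queries in expectation on some $n$-element matroid.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $E$ be the disjoint union of $T$ and a set $N$ of size $2\ell$. Choose linear forms $\lambda_s\colon\F_q^2\to\F_q$ for $s\in T$ whose kernels are the $q+1$ one-dimensional subspaces. Let $s_0$ be the terminal whose form vanishes on $(1,0)$. Let $W:=\F_q^{\ell+1}$, fix linearly independent vectors $u,u'\in W$, and choose $c_e\in W$ for $e\in N$ independently and uniformly at random. We set $M:=M(K)$, where
\[
K:=\Big\{\big((\lambda_s(\alpha,\beta))_{s\in T},\,(z_e)_{e\in N}\big)\ \Big|\ \alpha u+\beta u'+\sum_{e\in N}z_ec_e=0\Big\}.
\]
Every vector in $K$ vanishes on some terminal. Hence, $(M,T)$ is always a no-instance.

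We call a set $X\subseteq N$ of size $\ell$ \emph{good} if
\begin{enumerate}
\item the vectors $c_e$ with $e\in X$ are a basis of an $\ell$-dimensional subspace $U$ of $W$,
\item $u$ is a linear combination of these vectors in which no coefficient is zero, and
\item $U$ contains neither $u'$ nor any $c_e$ with $e\in N\setminus X$.
\end{enumerate}

\emph{Good sets give circuit-hyperplanes.} Let $X$ be good and let $H:=X\cup(T-s_0)$. A vector in $K$ vanishes on $s_0$ if and only if $\beta=0$. By Conditions~1 and~2, the vectors in $K$ with support in $H$ thus form a one-dimensional space, and the nonzero ones have support exactly~$H$. So $H$ is a circuit.

Next, consider a vector in $K$ with support in $H+e$. If $e\in N\setminus X$, then $\beta=0$ and $z_ec_e\in U$, which gives $z_e=0$. If $e=s_0$, then $\beta u'\in U$, which gives $\beta=0$. In both cases the vector vanishes on~$e$, so $H$ is a flat. Finally, $U$ and $u'$ span $W$, and the values $\lambda_s(\alpha,\beta)$ determine $(\alpha,\beta)$. Hence, $\dim K=(2\ell+2)-(\ell+1)$, and the rank of $M$ is $\ell+q=|H|$. Consequently, $H$ is a hyperplane.

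\emph{The number of good sets.} Fix $X$. There are $q^{\ell-1}$ subspaces $U$ of dimension $\ell$ that contain $u$ but not~$u'$. Each of them has $G:=\prod_{i=0}^{\ell-1}(q^\ell-q^i)$ ordered bases, and $G/q^{\ell^2}\ge\prod_{i\ge1}(1-2^{-i})>1/4$. The coordinate vector of $u$ in a random ordered basis of $U$ is uniform among the $q^\ell-1$ nonzero vectors. Therefore, $X$ is good with probability
\[
q^{\ell-1}\cdot \frac{G\,(q-1)^\ell}{q^\ell-1}\cdot\frac{(q^{\ell+1}-q^\ell)^\ell}{q^{2\ell(\ell+1)}}
\ \ge\ \frac1{4q}\Big(1-\frac1q\Big)^{2\ell}.
\]
There are $\binom{2\ell}{\ell}\ge 4^\ell/(2\ell+1)$ sets $X$. Thus, some choice of the vectors $c_e$ has at least $(2-2/q)^{2\ell}/(4q(2\ell+1))$ good sets, and the claim follows from Lemma~\ref{lem:hide}.
\end{proof}

\section{Binary Matroids and Constraints of Small Degree}\label{sec:binary}

The no-instance in Theorem~\ref{thm:three} is binary, but an oracle algorithm cannot rely on this. We now assume that a binary matrix is given, and we solve \CC.

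Fix an element $e^*$ that is not a coloop and set $E':=E-e^*$. After deleting redundant rows, the columns $a_e$ with $e\in E'$ form a matrix $A\in\F_2^{r\times E'}$ of rank~$r$. Let $d$ be the column of~$e^*$, and let $\Ba$ be the family of bases contained in~$E'$. For $B\in\Ba$ and $v\in\F_2^r$, let $Z_B(v)$ be the unique subset of $B$ whose columns sum to~$v$.

Each set $Z_B(d)+e^*$ is a circuit, namely the fundamental circuit of $e^*$ with respect to~$B$. Conversely, if $C$ is a circuit containing $e^*$, then $C-e^*$ extends to some $B\in\Ba$, and $C=Z_B(d)+e^*$. We define the following polynomials over $\F_2$ in variables $x_e$, where $I\subseteq E'$:
\[
\Delta(x):=\sum_{B\in\Ba}x^B,\qquad \mu_I(x):=\sum_{B\in\Ba:\ I\subseteq Z_B(d)}x^B.
\]
Our aim is to evaluate all $\mu_I$ with $|I|\le k$ at a given point.

\subsection{Evaluating the Sums}

Let $\F$ be a field of characteristic two and let $x\in\F^{E'}$. Let $R$ be the quotient of $\F[\varepsilon_e: e\in E']$ by all squares $\varepsilon_e^2$ and all monomials of degree $k+1$. The monomials $\varepsilon^I$ with $|I|\le k$ form a basis of $R$. Let $\mm$ be the ideal generated by the elements~$\varepsilon_e$. Then, $\mm^{k+1}=0$. Since squaring is additive in characteristic two, every element of $\mm$ has square~$0$, and every element of $1+\mm$ has square~$1$.

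For $g\in(1+\mm)^r$ and $v\in\F_2^r$, we write $g^v:=\prod_{i:\,v_i=1}g_i$. Since $g_i^2=1$, we have $g^{v+v'}=g^vg^{v'}$. With $\gamma_e:=1+\varepsilon_e$, we set
\[
S(v):=\sum_{B\in\Ba}x^B\,\gamma^{Z_B(v)}\ \in R .
\]
Expanding the products shows that
\begin{equation}\label{eq:moments}
S(d)=\sum_{|I|\le k}\mu_I(x)\,\varepsilon^I .
\end{equation}
We compute $S(d)$ from a solution $g\in(1+\mm)^r$ of the system
\begin{equation}\label{eq:system}
h_j(g):=\sum_{e\in E'}A_{je}\,x_e\,(1+\gamma_e\,g^{a_e})=0\qquad\text{for } j=1,\dots,r.
\end{equation}
Intuitively, these are Kirchhoff's equations for a network in which the potentials $g_i$ are multiplied instead of added.

\begin{lemma}\label{lem:identity}
If $g\in(1+\mm)^r$ satisfies~\eqref{eq:system}, then $S(v)=\Delta(x)\,g^v$ for all $v\in\F_2^r$.
\end{lemma}

\begin{proof}
We work in the group ring $Q:=R[\F_2^r]$. It has the $R$-basis $\{[v] : v\in\F_2^r\}$ and the multiplication $[v][v']=[v+v']$. We set
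\[
y_e:=\gamma_e[a_e],\qquad \eta_j:=\sum_{e\in E'}A_{je}\,x_e\,(1+y_e),\qquad \Pi:=\eta_1\cdots \eta_r,
\]
and we examine $\Pi$ in two ways.

First, we expand the product. Since $y_e^2=1$, we have $(1+y_e)^2=0$. Hence, only those terms remain in which the $r$ factors contribute $r$ distinct elements. For a set $B$ of size $r$, the terms that use exactly the elements of $B$ add up to $\operatorname{per}(A_B)\,x^B\prod_{e\in B}(1+y_e)$, where $A_B$ is the submatrix with columns~$B$. Over $\F_2$, the permanent equals the determinant, so it is $1$ for $B\in\Ba$ and $0$ otherwise. Consequently,
\begin{equation}\label{eq:expand}
\Pi=\sum_{B\in\Ba}x^B\sum_{Z\subseteq B}\gamma^Z\Big[\sum_{e\in Z}a_e\Big]=\sum_{v\in\F_2^r}S(v)\,[v].
\end{equation}

Second, let $b_1,\dots,b_r$ be the unit vectors, let $\theta_i:=1+g_i[b_i]$, and let $J$ be the ideal of $Q$ generated by $\theta_1,\dots,\theta_r$. Each of these $r$ generators has square zero, so $J^{r+1}=0$. Modulo $J$, we have $[b_i]\equiv g_i$ and thus $[v]\equiv g^v$ for all~$v$. It follows that $\eta_j\equiv h_j(g)=0$, that is, $\eta_j\in J$. Therefore, $\theta_i\Pi\in J^{r+1}$, which means that $\Pi=g_i[b_i]\,\Pi$ for every~$i$.

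By~\eqref{eq:expand}, comparing the coefficients of $[v+b_i]$ on both sides gives $S(v+b_i)=g_i\,S(v)$. Hence, $S(v)=g^v\,S(0)$. Finally, $S(0)=\Delta(x)$ because $Z_B(0)=\emptyset$ for every basis~$B$.
\end{proof}

We next solve the system by Hensel lifting.

\begin{lemma}\label{lem:solve}
The value $\Delta(x)$ can be computed with $n^{\Oh(1)}$ operations in $\F$. If $\Delta(x)\neq0$, then~\eqref{eq:system} has a solution in $(1+\mm)^r$, and one can be computed with $(k+1)\cdot n^{\Oh(1)}$ operations in~$R$.
\end{lemma}

\begin{proof}
Let $L:=A\operatorname{diag}(x)A^{\mathsf T}$. The Cauchy--Binet formula gives $\det L=\sum_{|B|=r}\det(A_B)^2x^B=\Delta(x)$. This proves the first statement. Now assume that $L$ is invertible.

For $g=(1,\dots,1)$, all values $h_j(g)$ lie in~$\mm$. Suppose that we have some $g\in(1+\mm)^r$ and $i\ge1$ with $h_j(g)\in\mm^i$ for all~$j$. We set $\delta:=L^{-1}h(g)$ and $g'_l:=g_l(1+\delta_l)$ for $l=1,\dots,r$. All entries of $\delta$ lie in $\mm^i$, and $\gamma_eg^{a_e}\in1+\mm$. Thus,
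\[
\gamma_e\,(g')^{a_e}\equiv\gamma_e\,g^{a_e}+\sum_{l=1}^rA_{le}\,\delta_l\pmod{\mm^{i+1}}.
\]
Substituting this into~\eqref{eq:system} gives $h(g')\equiv h(g)+L\delta=2h(g)=0$ modulo $\mm^{i+1}$. After $k$ such steps, all values $h_j$ lie in $\mm^{k+1}=0$.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{thm:algo}
\CC{} can be solved by a randomized algorithm in $n^{k+\Oh(1)}$ time. For a yes-instance, a solution is found within the same time with probability at least $1-2^{-n}$.
\end{theorem}

\begin{proof}
We may assume $k\le n$. Let $f=\sum_{I\in\mathcal{I}}z^I$, and let $\F$ be a field of characteristic two with $4n\le|\F|<8n$. For each element $e^*$ that is not a coloop, we perform the following test.
\begin{enumerate}
\item Choose $x\in\F^{E'}$ uniformly at random. If $\Delta(x)=0$, then continue with the next element.
\item Compute a solution $g$ of~\eqref{eq:system}, and read off the values $\mu_I(x)$ as the coefficients of $\Delta(x)\,g^d$.
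\item Accept if $P(x):=\sum_{I\in\mathcal{I}}\mu_{I-e^*}(x)$ is nonzero.
\end{enumerate}
If no test accepts, then we reject.

\emph{Correctness.} Step~2 is justified by Equation~\eqref{eq:moments} and Lemmas~\ref{lem:identity} and~\ref{lem:solve}. By the definition of $\mu_I$, we have
\[
P(x)=\sum_{B\in\Ba}f\big(Z_B(d)+e^*\big)\,x^B .
\]
Different bases give different monomials. Hence, $P$ is a nonzero polynomial if and only if some circuit $C$ with $e^*\in C$ satisfies $f(C)=1$. In particular, a no-instance is never accepted. For a yes-instance, consider an element $e^*$ of a solution. Then, $\Delta\cdot P$ is a nonzero polynomial of degree at most~$2n$. By the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, it vanishes at a random point with probability at most $2n/|\F|\le1/2$. With $3n$ repetitions, the error probability is at most~$2^{-3n}$.

To find a solution, we process the elements one by one. We delete an element $e$, and set $z_e=0$ in $f$, whenever the algorithm accepts the resulting instance. Assume that none of these calls errs, and let $C$ be the final ground set. Then, $C$ contains a solution, and no set $C-e$ with $e\in C$ does. Thus, $C$ is itself a solution.

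\emph{Running time.} The coefficient of $\varepsilon^I$ in a product of two elements of $R$ is a sum of $2^{|I|}$ terms. Hence, one operation in $R$ takes $\Oh\big(\sum_{i\le k}2^i\binom ni\big)=\Oh(n^k)$ operations in~$\F$. In total, we perform $n^{\Oh(1)}$ operations in~$R$.
\end{proof}

\subsection{Representative Families}

The algorithm also yields one small family of circuits that serves all conditions of degree $k$. The following notion is modeled on representative sets in linear matroids~\cite{Lovasz,Marx,FLPS}.

\begin{definition}
A family $\widehat{\mathcal C}$ of circuits of $M$ is \emph{$k$-representative} if every polynomial over $\F_2$ of degree at most $k$ that has value $1$ on some circuit of $M$ has value $1$ on some member of~$\widehat{\mathcal C}$.
\end{definition}

\begin{corollary}
For a binary matroid and $k\ge1$, a $k$-representative family of at most $D:=\sum_{i\le k}\binom ni$ circuits can be computed by a randomized algorithm in $n^{\Oh(k)}$ time.
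\end{corollary}

\begin{proof}
We start with $\widehat{\mathcal C}=\emptyset$. In each round, we compute a basis of the space of multilinear polynomials of degree at most $k$ that vanish on~$\widehat{\mathcal C}$, and we apply Theorem~\ref{thm:algo} to each basis polynomial. If a circuit is found, then we add it to $\widehat{\mathcal C}$ and start a new round. Otherwise, every polynomial in the space vanishes on all circuits, and we stop. Each added circuit decreases the dimension of the space, which is $D$ at the start. Hence, at most $D$ circuits are added, and there are $\Oh(D^2)$ calls. Repeating each call $\Oh(\log D)$ times makes the total error probability smaller than~$1/3$.
\end{proof}

\section{Modularity Constraints}\label{sec:mod}

Both results of this section use the standard fact that a congruence modulo a power of $p$ has small degree over~$\F_p$. We include the short proof.

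\begin{lemma}\label{lem:degree}
Let $P$ be a power of a prime $p$, and let $w_1,\dots,w_n,\rho\in\mathbb{Z}_P$. There is a multilinear polynomial over $\F_p$ of degree less than $P$ whose value at $z\in\{0,1\}^n$ is $1$ if $\sum_iw_iz_i=\rho$ in $\mathbb{Z}_P$, and $0$ otherwise. Each of its coefficients can be computed in $(nP)^{\Oh(1)}$ time.
\end{lemma}

\begin{proof}
In the ring $\F_p[s]/(s^P-1)$, we have $(s-1)^P=0$ and
\[
s^{\sum_iw_iz_i}=\prod_{i=1}^n\big(1+z_i(s^{w_i}-1)\big)=\sum_{I}z^I\prod_{i\in I}(s^{w_i}-1).
\]
Each factor $s^{w_i}-1$ is a multiple of $s-1$, so all terms with $|I|\ge P$ vanish. The coefficient of $s^\rho$ is the desired polynomial.
\end{proof}

\subsection{Powers of Two}

\begin{theorem}\label{thm:mod2}
If $m$ is a power of two, then \MC{} can be solved by a randomized algorithm in $n^{|T|+m+\Oh(1)}$ time.
\end{theorem}

\begin{proof}
Multiply the polynomial from Lemma~\ref{lem:degree} for $P=m$ by $z^T$, and replace each $z_e^2$ by~$z_e$. The result has degree less than $|T|+m$, and it has value $1$ exactly on the supersets of $T$ of weight~$\rho$. Now apply Theorem~\ref{thm:algo}.
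\end{proof}

For bonds, we can also control the sides of the cut.

\begin{corollary}
Let $m$ be a power of two. Let $G=(V,E)$ be a connected graph, let $S_1,S_2\subseteq V$ be disjoint nonempty sets with $k$ vertices in total, and let $\rho,\rho'\in\mathbb{Z}_m$. In randomized $|E|^{\Oh(k+m)}$ time, one can decide whether $V$ has a partition into connected sets $V_1\supseteq S_1$ and $V_2\supseteq S_2$ such that, modulo $m$, the number of edges between $V_1$ and $V_2$ is $\rho$ and the size of $V_2$ is~$\rho'$.
\end{corollary}

\begin{proof}
The cographic matroid of $G$ is binary, and its circuits are the cuts with two nonempty connected sides. Fix a vertex $s\in S_1$ and a spanning tree of~$G$. For a cut $z$, a vertex $v$ is separated from $s$ if and only if the sum of the values $z_e$ along the tree path from $s$ to $v$ is odd. Thus, membership in $V_2$ is a linear form in $z$ over~$\F_2$. The conditions on $S_1$ and $S_2$ are expressed by a product of $k$ affine forms. By Lemma~\ref{lem:degree}, each of the two congruences is expressed by a polynomial of degree less than~$m$. We apply Theorem~\ref{thm:algo} to the multilinear form of the product of these three polynomials.
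\end{proof}

\subsection{Two Odd Prime Factors}

For paths in undirected graphs, all fixed moduli are tractable~\cite{LY}. We now show that binary matroids presumably behave differently. The reduction uses the representation of a conjunction by two polynomials of square-root degree due to Barrington et al.~\cite{BBR}. Idziak et al.~\cite{IKK} applied this idea in a similar way to the satisfiability of modular circuits.

\begin{theorem}\label{thm:odd}
Let $m$ have two distinct odd prime factors. If \MC{} with $|T|=1$ has a (randomized) polynomial-time algorithm, then \textsc{3-SAT} with $c$ clauses can be solved in (randomized) $2^{\Oh(\sqrt c\log c)}$ time.
\end{theorem}

\begin{proof}
Let $p$ and $q$ be the two primes. It suffices to consider $m=pq$, since we can afterwards multiply all weights and the residue by $m/(pq)$. Let $\psi$ be a 3-CNF formula with $c$ clauses and variables $y_1,\dots,y_\ell$, where $\ell\le3c$.

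\emph{The weights.} Let $P$ and $Q$ be the smallest powers of $p$ and $q$, respectively, that exceed~$\sqrt c$. Let $u(y)$ be the number of clauses violated by $y\in\{0,1\}^\ell$. Since $PQ>c$, we have $u(y)=0$ if and only if both $P$ and $Q$ divide $u(y)$. Let $\mathcal J$ be the family of nonempty subsets of $\{1,\dots,\ell\}$ of size at most $3\max(P,Q)$. For $J\in\mathcal J$, let $\pi_J(y)\in\{0,1\}$ be the parity of $\sum_{i\in J}y_i$.

We apply Lemma~\ref{lem:degree} to the $c$ indicators of violated clauses. This writes the indicator of the event that $P$ divides $u(y)$ as an $\F_p$-linear combination of functions that each depend on fewer than $3P$ variables. Since $p$ is odd, each such function has a Fourier expansion over $\F_p$. That is, it is a linear combination of the constant $1$ and the functions $(-1)^{\pi_J}=1-2\pi_J$ with $J\in\mathcal J$. The same holds for $Q$ over~$\F_q$. By the Chinese remainder theorem, we obtain $w_J\in\mathbb{Z}_{pq}$ for $J\in\mathcal J$ and $\rho\in\mathbb{Z}_{pq}$ such that
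\begin{equation}\label{eq:sat}
y\text{ satisfies }\psi\quad\Longleftrightarrow\quad\sum_{J\in\mathcal J}w_J\,\pi_J(y)=\rho .
\end{equation}

\emph{The matroid.} The ground set consists of a terminal $e^*$, an element $e_J$ of weight $w_J$ for each $J\in\mathcal J$, and elements $\bar e_1,\dots,\bar e_\ell$. The elements $e^*$ and $\bar e_i$ have weight zero. For $(y_0,y)\in\F_2\times\F_2^\ell$, let $z(y_0,y)$ be the vector with entry $y_0$ on $e^*$, entry $\pi_J(y)$ on $e_J$, and entry $y_0+y_i$ on~$\bar e_i$. These vectors form a subspace $K$, and we set $M:=M(K)$ and $T:=\{e^*\}$.

\emph{Correctness.} For each $i$, the support of $z(1,y)$ contains exactly one of $e_{\{i\}}$ and $\bar e_i$, and these elements determine~$y$. The support of a nonzero vector $z(0,y')$ contains both $e_{\{i\}}$ and $\bar e_i$ for some~$i$. Hence, the support of $z(1,y)$ contains the support of no other nonzero vector in~$K$. The circuits through $e^*$ are therefore exactly the supports of the vectors $z(1,y)$. By~\eqref{eq:sat}, one of them has weight $\rho$ if and only if $\psi$ is satisfiable.

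\emph{Running time.} We have $P,Q\in\Oh(\sqrt c)$. Thus, the instance has size $2^{\Oh(\sqrt c\log c)}$, and it can be constructed within a time bound of the same form.
\end{proof}

The running time in Theorem~\ref{thm:odd} is a much stronger conclusion than the $2^{o(c)}$ bound that has recently been claimed for \textsc{3-SAT}; see Kundu et al.~\cite{KPSXZ} for an account of these claims.

\section{Conclusion}

For general matroids, \SC{} is solvable with polynomially many queries exactly when $t\le2$. The best base for a fixed $t$ remains unknown. For $t=3$, we only know that it lies between $\sqrt2$ and~$2$. Moreover, our lower bounds do not apply when a matrix over some field is part of the input. Can three terminals be handled in polynomial time for matrices over the rationals?

For binary matroids, the main question that we leave open concerns the moduli $2^ip^j$ with a single odd prime $p$, starting with $m=3$. It would also be interesting to derandomize Theorem~\ref{thm:algo}, and to determine whether the exponent in Theorem~\ref{thm:mod2} has to depend on~$m$.

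\end{document}
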